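\documentclass[12pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathtt{C}}
\newcommand{\D}{\mathtt{D}}
\newcommand{\Z}{\mathtt{Z}}
\newcommand{\Op}{\mathtt{O}}
\newcommand{\Cat}{\mathtt{Cat}}
\newcommand{\Fin}{\mathtt{Fin}}
\newcommand{\Ar}{\mathbb{A}}
\newcommand{\oA}{\overline{\mathbb{A}}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Wald}{\mathbb{S}}
\newcommand{\ee}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
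\DeclareMathOperator{\dec}{dec}
\DeclareMathOperator{\Fam}{Fam}

\title[Fibers, algebras, opfibrations, d\'ecalage]
{Fibers, lax algebras, opfibrations, and d\'ecalage}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 18C15, 18N50, 18D30, 18M60}
\keywords{kernel, lax algebra, opfibration, d\'ecalage, operator category.}

\begin{document}

\begin{abstract}
We classify all lax algebras for the arrow $2$-monad, on arbitrary
coalgebras and without normalization. We also determine all categories
with marked morphisms whose functorial nerve is the d\'ecalage of a
supercoherent structure, and show that this structure is unique. This
removes the hypotheses from a theorem of Markl and Trnka on pointed
categories with kernels, and yields a non-unary version of it.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Suppose that a category is given a reflective subcategory of \emph{null}
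objects. A \emph{kernel} of $f\colon a\to b$ is then a pullback $k$ of $f$
along the coreflection $z\to b$ of $b$ among the null objects, such that the
projection $k\to z$ is the reflection of $k$. When the only null object is a
zero object, this is the usual notion. Another example is the family of all
fibers of a map of finite sets.

Markl and Trnka \cite[Theorems~8 and~26]{MT} proved that a \emph{pointed}
category has kernels exactly when it is a \emph{normalized} lax algebra for
the arrow $2$-monad $\oA$, and exactly when its functorial nerve is the
d\'ecalage of an \emph{almost strict} supercoherent structure $X_\bullet$;
the last notion includes the requirement that $X_0$ be terminal. We
determine what happens when all these restrictions are dropped.

The $2$-monad $\oA$ acts on categories $\C$ equipped with a reflector
$u\colon\C\to\Z$ onto a subcategory of null objects. Our first main result,
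Theorem~\ref{thm:lax}, classifies all its lax algebras. Such an algebra is
determined, up to a unique isomorphism, by an ordinary monad on $\C$, and the
monads that occur are characterized by universal properties. For the identity
monad the answer is Theorem~\ref{thm:normal}: a normalized structure exists
if and only if
\begin{itemize}
\item[--] every morphism sent by $u$ to an identity has a kernel,
\item[--] the functor $u$ is a Grothendieck opfibration, and
\item[--] every object $a$ is the kernel of $p_!a\to p_!ua$, for each
morphism $p\colon ua\to z$ of $\Z$.
\end{itemize}
These conditions are independent. The last two are automatic in the pointed
case.

Our second main result, Theorem~\ref{thm:dec}, concerns an arbitrary category
with a class of marked morphisms. Its nerve is the d\'ecalage of a
supercoherent structure if and only if it has kernels in the sense of
Definition~\ref{def:marked}. Here the null objects are not given in advance.
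Coherence need not be assumed either: it suffices that the simplicial
identities hold in degrees $\le3$ up to unspecified natural isomorphisms. The
supercoherent structure is always equivalent to a Waldhausen construction
(Proposition~\ref{prop:unique}). On both the algebraic and the simplicial
side, pointedness turns from a hypothesis into a conclusion; see
Corollaries~\ref{cor:terminal} and~\ref{cor:full}.

\vskip .5em
\noindent{\bf Motivations and inspirations.}
The theorem of \cite{MT} was motivated by unary operadic categories \cite{BM}
and their description by d\'ecalage \cite{GKW}. That paper ends by predicting
a non-unary generalization. Section~\ref{sec:fam} provides one. Among
categories with a terminal object and finite hom-sets, it singles out the
operator categories of Barwick \cite{Barwick}. It uses a submonad
$\V\subset\oA$, because the statement with $\oA$ itself is false. The idea of
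recording several fibers by applying a monad of families to the nerve is
taken from Batanin, Kock and Weber \cite{BKW}. The device of extracting
universal properties from the naturality of a coherence cell, and the
transformation $\nu$ of Section~\ref{sec:dec}, come from \cite{MT}.

\vskip .5em
\noindent{\bf Categorical context.}
The sequels \cite{MT2,MT3} to \cite{MT} combine kernels with cokernels to
characterize abelian categories among additive ones, and \cite{ST} develops
the relevant distributive laws. The descriptions of kernels used there are
the pointed, normalized ones. Pullbacks along coreflections are a familiar
form of non-pointed kernels, see e.g.\ \cite{CM}. An opfibration as in
Theorem~\ref{thm:normal} has comprehension in the sense of Lawvere
\cite{Lawvere}, and the third condition above is a relative of the
extensivity condition in Moens' theorem, see \cite{Streicher}. That the
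d\'ecalage of Waldhausen's construction is equivalent to a nerve is classical
\cite{Wald}. Reconstructions of simplicial objects by such constructions are
known for $2$-simplicial stable $\infty$-categories \cite{Dyck} and for
$2$-Segal objects \cite{BOORS}. We assume neither stability, nor
$2$-functoriality, nor the $2$-Segal condition.

\vskip .5em
\noindent{\bf Plan of the paper.}
Section~\ref{sec:ker} collects two facts on kernels, and
Section~\ref{sec:monads} describes the $2$-monads $\oA$ and $\V$. Their lax
algebras are classified in Section~\ref{sec:lax}, and the normalized ones are
made explicit in Section~\ref{sec:normal}. Section~\ref{sec:dec}, which
depends only on Section~\ref{sec:ker}, treats d\'ecalage.
Section~\ref{sec:fam} compares the two sides and applies them to families.

\vskip .5em
\noindent{\bf Conventions.}
Categories are small with respect to some universe, and we use the axiom of
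choice. The arrow category of $\C$ is $\Ar(\C)$. Its morphisms are written
$(x,y)\colon f\to g$, with $x$ acting on sources and $y$ on targets. We put
$\ee(x,y):=x$ and, for $f\colon a\to b$, we put
$\delta f:=(f,1_b)\colon f\to1_b$.

\section{Null objects and kernels}\label{sec:ker}

Let $\Z$ be a full subcategory of $\C$, whose objects we call \emph{null}. A
\emph{reflection} is a morphism $a\to z$, with $z$ null, through which every
morphism from $a$ to a null object factors uniquely. \emph{Coreflections} are
defined dually. In this section we assume that every object has a reflection.

A morphism is \emph{$\Z$-bijective} if $\C(z,-)$ sends it to a bijection for
each null $z$. Such morphisms are stable under pullback and have the
two-out-of-three property. Those with null source are exactly the
coreflections.

\begin{definition}\label{def:ker}
A \emph{kernel} of $f\colon a\to b$ is a pullback square
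\[
\xymatrix{k\ar[r]^\kappa\ar[d]_r&a\ar[d]^f\\ z\ar[r]^\lambda&b}
\]
in which $r$ is a reflection and $\lambda$ is a coreflection. We regard it as
a morphism $(\kappa,\lambda)\colon r\to f$ of $\Ar(\C)$ and write
$\ker f:=k$.
\end{definition}

For example, the identity $r\to r$ of a reflection is a kernel. So is
$(\lambda,\lambda)\colon1_z\to1_b$ for a coreflection $\lambda$.

\begin{lemma}\label{lem:univ}
Let $(\kappa,\lambda)\colon r\to f$ be a commutative square as above, with
$r$ a reflection and $\lambda$ a coreflection. It is a kernel if and only if
each morphism $r'\to f$ of $\Ar(\C)$, with $r'$ a reflection, factors
uniquely through it.
\end{lemma}

\begin{proof}
Let $r'\colon t\to z'$ be a reflection. Morphisms $r'\to r$ correspond to
morphisms $t\to k$. Since $\C(z',b)\cong\C(z',z)\cong\C(t,z)$, morphisms
$r'\to f$ correspond to cones with vertex $t$ over $a\to b\leftarrow z$. As
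$t$ is arbitrary, the lemma follows.
\end{proof}

Hence $\ker$ is a functor, and $\kappa$ is natural, on the full subcategory
of $\Ar(\C)$ formed by the morphisms that have a kernel.

\begin{lemma}\label{lem:paste}
Consider $h\colon a\to b$, $h'\colon a'\to b'$, $g\colon b'\to c$, and a
pullback square $(i,j)\colon h\to h'$ in which $j$ is $\Z$-bijective. If $h$,
$g$ and $gh'$ have kernels, then the square
\[
\xymatrix@C=5em{\ker h\ar[r]^{\ker(i,gj)}\ar[d]_{\ker(h,1)}
&\ker(gh')\ar[d]^{\ker(h',1)}\\ \ker1_b\ar[r]^{\ker(j,gj)}&\ker g}
\]
is a kernel. This applies in particular when $h'=h$ and $i,j$ are identities.
\end{lemma}

\begin{proof}
Let $(\kappa,\lambda)\colon r\to h$ be the kernel of $h$, and take
$(\lambda,\lambda)$ for the kernel of $1_b$. The left edge is then the
reflection $r$. The composite of the bottom edge with $\ker g\to b'$ is
$j\lambda$. Both $j\lambda$ and $\ker g\to b'$ are $\Z$-bijective, so the
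bottom edge is a coreflection.

The kernels of $gh'$ and $g$ are pullbacks along a coreflection of $c$, so
the square with vertices $\ker(gh')$, $a'$, $\ker g$, $b'$ is a pullback.
Pasting it to the right of our square gives the rectangle
$(i,j)\circ(\kappa,\lambda)$, which is a pullback too. Therefore our square
is a pullback.
\end{proof}

\section{Two monads on coalgebras}\label{sec:monads}

By \cite[Section~1]{MT}, a coalgebra for the arrow comonad $\Ar$ is a
category $\C$ with a functor $u\colon\C\to\C$ and a natural transformation
$\beta_a\colon a\to ua$ such that $u\beta_a=\beta_{ua}=1_{ua}$. Its structure
functor $\beta\colon\C\to\Ar(\C)$ sends $f\colon a\to b$ to
$\beta(f):=(f,uf)\colon\beta_a\to\beta_b$.

The null objects are now those $z$ with $\beta_z=1_z$. Each $\beta_a$ is a
reflection. Consequently the functor $\beta$ is fully faithful, and every
reflection is isomorphic to some $\beta_a$. A morphism $f$ is \emph{vertical}
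if $uf$ is an identity. A morphism $j\colon a\to a'$ is \emph{cocartesian}
if, given $x\colon a\to b$ and $y\colon ua'\to ub$ with $ux=y\circ uj$, there
is a unique $w\colon a'\to b$ with $wj=x$ and $uw=y$.

A functor $G$ between coalgebras is a coalgebra morphism if
$G\beta_a=\beta_{Ga}$ for all $a$. The universal property of reflections then
gives $Gu=uG$. It also gives
\begin{equation}\label{eq:u}
u\psi_a=\psi_{ua}
\end{equation}
for every natural transformation $\psi$ between coalgebra morphisms. All such
transformations are thus $2$-cells of the $2$-category $\Cat_\Ar$ of
coalgebras.

The $2$-monad $\oA$ on $\Cat_\Ar$ sends $\C$ to $\Ar(\C)$, with the
reflections $\delta f\colon f\to1_b$. Its unit is $\beta$. Its multiplication
$\mu=\Ar\ee$ sends a morphism $S$ of $\Ar(\C)$, seen as an object of
$\Ar^2(\C)$, to $\ee S$.

Let $\V(\C)\subset\Ar(\C)$ be the full subcategory of vertical morphisms. It
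is a subcoalgebra containing all $\beta_a$. A morphism $(x,y)$ of $\V(\C)$ is
vertical exactly when $y$ is an identity, and then $x$ is vertical. Hence
$\mu$ restricts, and $\V$ is a sub-$2$-monad of $\oA$. For a pointed category
$\V(\C)=\Ar(\C)$, but $\V^2(\C)$ consists of triangles rather than squares.

Let $\T$ denote either $\oA$ or $\V$, and call the objects of $\T(\C)$
\emph{admissible} morphisms. They are closed under composition. An object of
$\T^n(\C)$ is a commutative $n$-cube in $\C$, all of whose edges are
admissible. The general notion of a lax algebra, see e.g.\
\cite[Definition~2.6]{ST}, takes the following form.

\begin{definition}
A \emph{lax $\T$-algebra} structure on a coalgebra $\C$ consists of a
coalgebra morphism $K\colon\T(\C)\to\C$ and natural transformations
\[
\eta\colon1_\C\Longrightarrow K\beta,\qquad
\phi\colon K^2\Longrightarrow K\mu,\qquad\text{where }K^2:=K\circ\T K,
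\]
such that
\begin{itemize}
\item[(L1)] $\phi_{\delta f}\circ\eta_{Kf}=1_{Kf}$,
\item[(L2)] $\phi_{\beta(f)}\circ K(\eta_a,\eta_b)=1_{Kf}$, and
\item[(L3)] $\phi_P\circ\phi_{(KP,KQ)}
=\phi_{(\ee P,\ee Q)}\circ K(\phi_S,\phi_{S'})$
\end{itemize}
for each admissible $f\colon a\to b$ and each object $(P,Q)\colon S\to S'$ of
$\T^3(\C)$. The structure is \emph{normalized} if $\eta$ is the identity.
\end{definition}

For $\T=\oA$, the normalized structures are those of \cite[Definition~2]{MT}.

\section{Fibers as lax algebras}\label{sec:lax}

\begin{definition}\label{def:fib}
A \emph{system of fibers} for a coalgebra morphism $F\colon\C\to\D$ is a
coalgebra morphism $K\colon\T(\C)\to\D$ with $K\beta=F$ and with the
following two properties.
\begin{itemize}
\item[(F1)] If $f\colon a\to z$ is admissible and $z$ is null, then
$j_f:=K(1_a,uf)\colon Fa\to Kf$ is cocartesian.
\item[(F2)] If $h\colon a\to b$ and $g\colon b\to c$ are admissible, then the
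square
\[
\xymatrix@C=4.5em{Kh\ar[r]^{K(1_a,g)}\ar[d]_{\beta_{Kh}=K(\delta h)}
&K(gh)\ar[d]^{K(h,1_c)}\\ K1_b\ar[r]^{K(1_b,g)}&Kg}
\]
is a kernel. We denote this square by
$\sigma_{h,g}\colon\beta_{Kh}\to K(h,1_c)$.
\end{itemize}
\end{definition}

These properties prescribe $Kf$ for every admissible $f\colon a\to b$.
Indeed, $Ff$ is the cocartesian morphism $j_{\beta_bf}$ followed by the
vertical morphism $K(f,1)\colon K(\beta_bf)\to Fb$, and
$\sigma_{f,\beta_b}$ exhibits $Kf$ as the kernel of the latter.

Let $(M,m,\eta)$ be a monad on $\C$ in $\Cat_\Ar$, that is, a monad whose
functor is a coalgebra morphism. Its Eilenberg--Moore category $\C^M$ is a
coalgebra with $u(B,\alpha)=(uB,u\alpha)$ and with the same morphisms
$\beta_B$. The free functor $F\colon\C\to\C^M$ and the forgetful functor are
coalgebra morphisms. We can now state our first main result.

\begin{theorem}\label{thm:lax}
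Let $\C$ be an arbitrary $\Ar$-coalgebra, and let $\T$ be $\oA$ or $\V$.
There is a bijection between
\begin{itemize}
\item[(i)] lax $\T$-algebra structures $(K,\phi,\eta)$ on $\C$, and
\item[(ii)] monads $M$ on $\C$ in $\Cat_\Ar$ together with a system of fibers
for $F\colon\C\to\C^M$.
\end{itemize}
Under this bijection $M=K\beta$, and the normalized structures correspond to
the identity monad. Two lax algebra structures with the same monad are
related by a unique isomorphism $\Phi\colon K\Rightarrow K'$ of lax algebra
structures with $\Phi\beta=1$.
\end{theorem}

The proof needs some preparation. A coalgebra morphism $\T(\C)\to\C^M$
extending $F$ along $\beta$ amounts to a pair $(K,\rho)$. Here
$K\colon\T(\C)\to\C$ is a coalgebra morphism with $K\beta=M$, and
$\rho_f\colon MKf\to Kf$ is a natural family of $M$-algebra structures with
$\rho_{\beta_a}=m_a$.

Such a pair satisfies (F2) in $\C^M$ if and only if $K$ does so in $\C$.
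Indeed, the forgetful functor preserves and reflects pullbacks. It preserves
coreflections, as one sees by testing on the null algebras $Fz$. It also
reflects them. For suppose that an algebra morphism $\lambda$ is a
coreflection in $\C$, and that $\lambda y$ is an algebra morphism with null
source $z$. The equation saying that $y$ is an algebra morphism holds after
composition with $\lambda$, and its source $Mz$ is null, so it holds.

Let $n\ge2$, let $\mu^{n-1}\colon\T^n(\C)\to\T(\C)$ be the iterated
multiplication, and let $\delta^{n-1}\colon\T(\C)\to\T^n(\C)$ be the iterate
of $\delta$. For $f\colon a\to c$, the cube $\delta^{n-1}f$ has $a$ at the
initial vertex and $c$ at all others. For a cube $\Xi$ with long diagonal
$d\Xi$, let
\[
\pi_\Xi\colon\Xi\longrightarrow\delta^{n-1}(d\Xi)
\]
be the identity at the initial vertex and, at each other vertex, the morphism
of $\Xi$ to its final vertex. This is natural in $\Xi$.

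\begin{lemma}\label{lem:rigid}
Let $K\colon\T(\C)\to\C$ and $G\colon\T^n(\C)\to\C$ be coalgebra morphisms,
with $K$ satisfying {\rm(F2)}. A natural transformation
$\psi\colon G\Rightarrow K\mu^{n-1}$ is determined by its components at the
cubes $\delta^{n-1}f$.
\end{lemma}

\begin{proof}
The morphism $h:=\mu^{n-1}\Xi\colon a\to b$ is an edge of $\Xi$ issuing from
the initial vertex. Let $g$ be the morphism of $\Xi$ from $b$ to the final
vertex. Then $d\Xi=gh$ and $\mu^{n-1}\pi_\Xi=(1_a,g)$, while $d(u\Xi)=g$ and
$\mu^{n-1}\pi_{u\Xi}=(1_b,g)$. Naturality and \eqref{eq:u} give
\[
\sigma_{h,g}\circ\beta(\psi_\Xi)
=\big(\psi_{\delta^{n-1}(gh)}\circ G\pi_\Xi\,,\
\psi_{\delta^{n-1}g}\circ G\pi_{u\Xi}\big).
\]
This determines $\psi_\Xi$ by Lemma~\ref{lem:univ}.
\end{proof}

\begin{lemma}\label{lem:cocart}
Let $(K,\rho)$ be a pair as above, and let
$\phi\colon K^2\Rightarrow K\mu$ be a natural transformation with
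$\phi\delta=\rho$. Let $f\colon a\to z$ be admissible, with $z$ null. Then
{\rm(L2)} holds at $f$ if and only if $j_f$ is cocartesian in $\C^M$.
\end{lemma}

\begin{proof}
We have $uKf=K1_z=Mz$ and $uj_f=M(uf)$. Consider the morphism
$\big((1_a,uf),1\big)\colon\beta(f)\to\delta f$ of $\T^2(\C)$. Its image
under $\mu$ is $1_f$, and its image under $\T K$ is
$(j_f,1)\colon Mf\to\beta_{Kf}$. So $\phi_{\beta(f)}=\rho_f\circ K(j_f,1)$,
and (L2) at $f$ reads
\begin{equation}\label{eq:zeta}
\rho_f\circ K\zeta_f=1,\qquad\text{where }
\zeta_f:=(j_f\eta_a,\eta_z)\colon f\longrightarrow\beta_{Kf}.
\end{equation}
The morphism $\zeta_f$ is natural in $f$, and
$\zeta_{\beta_B}=\beta(\eta_B)$.

By the universal property of $Fa$ and $Fz$, the morphism $j_f$ is cocartesian
exactly when, for each algebra $(B,\alpha)$, the map
\[
\Gamma\colon\C^M\big((Kf,\rho_f),(B,\alpha)\big)\longrightarrow
\Ar(\C)(f,\beta_B),\qquad \Gamma(w):=\beta(w)\circ\zeta_f,
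\]
is bijective. In the other direction put $\Psi(\xi):=\alpha\circ K\xi$. Then
\begin{align*}
\Gamma\Psi(\xi)&=\beta(\alpha)\circ\beta(K\xi)\circ\zeta_f
=\beta(\alpha)\circ\beta(\eta_B)\circ\xi=\xi,\\
\Psi\Gamma(w)&=\alpha\circ Mw\circ K\zeta_f=w\circ\rho_f\circ K\zeta_f.
\end{align*}
Thus \eqref{eq:zeta} implies that $\Gamma$ is bijective. Conversely, if
$\Gamma$ is bijective then $\Psi$ is its inverse, and $w=1_{Kf}$ gives
\eqref{eq:zeta}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lax}]
Let $(K,\phi,\eta)$ be a lax algebra. Put $M:=K\beta$,
$\rho_f:=\phi_{\delta f}$ and $m_a:=\rho_{\beta_a}$. By \eqref{eq:u}, axiom
(L3) at the cube $\delta^2f$ is the equation
\begin{equation}\label{eq:assoc}
\rho_f\circ m_{Kf}=\rho_f\circ M\rho_f .
\end{equation}
Axiom (L1) says $\rho_f\eta_{Kf}=1$. Since $\beta(\beta_a)=\delta\beta_a$,
axiom (L2) at $\beta_a$ says $m_a\circ M\eta_a=1$. So $(M,m,\eta)$ is a monad
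and $(K,\rho)$ is a pair as above. It satisfies (F1) by
Lemma~\ref{lem:cocart}.

To verify (F2), put $T:=(h,1_c)\colon gh\to g$. The naturality of $\phi$
along the morphisms $\big((1_a,g),(1_b,g)\big)\colon\delta h\to T$ and
$\pi_T\colon T\to\delta(gh)$ gives, respectively,
\begin{align}
\phi_T\circ K\sigma_{h,g}&=\rho_h,\label{eq:first}\\
K(1_a,g)\circ\phi_T&=\rho_{gh}\circ K(1,\beta_{Kg}).\label{eq:second}
\end{align}
We claim that each $\xi=(x,y)\colon\beta_t\to KT$ equals
$\sigma_{h,g}\circ\beta(w)$ for exactly one $w\colon t\to Kh$, namely for
\[
w_\xi:=\phi_T\circ K\xi\circ\eta_t .
\]
If $\xi=\sigma_{h,g}\circ\beta(w)$, then \eqref{eq:first} gives
$w_\xi=\rho_h\circ Mw\circ\eta_t=w$. This proves uniqueness.

For an arbitrary $\xi$, the morphism
$(1,\beta_{Kg})\circ\xi\colon\beta_t\to\beta_{K(gh)}$ has first component
$x$, so it equals $\beta(x)$. Hence \eqref{eq:second} gives
\begin{equation}\label{eq:x}
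K(1_a,g)\circ w_\xi=\rho_{gh}\circ Mx\circ\eta_t=x .
\end{equation}
By \eqref{eq:u}, $uw_\xi=\phi_{1_g}\circ K(y,y)\circ\eta_{ut}$. This is the
morphism $w_{\xi'}$ formed for the pair $1_b,g$ and for
$\xi'=(y,y)\colon\beta_{ut}\to1_{Kg}$. Equation~\eqref{eq:x} for these data
says $K(1_b,g)\circ uw_\xi=y$, which completes the proof of the claim.

For $h=1_b$ and $t$ null, the claim says that $K(1_b,g)$ is a coreflection.
For general $h$, it now yields (F2) by Lemma~\ref{lem:univ}.

\begin{center}* * * * *\end{center}

In the other direction, let $(K,\rho)$ be a system of fibers for
$F\colon\C\to\C^M$. For an object $S\colon f\to g$ of $\T^2(\C)$ put
$h:=\ee S$ and
\[
x_S:=\rho_{gh}\circ K^2\pi_S\colon K^2S\longrightarrow K(gh).
\]
This is natural in $S$. Naturality along the reflection $S\to uS=1_g$ shows
that $(x_S,x_{uS})$ is a morphism $\beta_{K^2S}\to K(h,1)$. By (F2) there is
a unique $\phi_S\colon K^2S\to Kh$ with
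\[
\sigma_{h,g}\circ\beta(\phi_S)=(x_S,x_{uS}),
\]
and uniqueness makes $\phi$ natural. For $S=\delta f$ both $\pi_S$ and
$\sigma_{h,g}$ are identities, so $\phi_{\delta f}=\rho_f$. This gives (L1).

The two sides of (L3) are natural transformations
$K\circ\T K\circ\T^2K\Rightarrow K\mu^2$. They agree at the cubes
$\delta^2f$, since the algebras $(Kf,\rho_f)$ satisfy \eqref{eq:assoc}. So
they are equal by Lemma~\ref{lem:rigid}.

The left hand side of (L2) is a natural endomorphism $e$ of $K$. By
Lemma~\ref{lem:cocart}, $e_f=1$ whenever $f$ has null target. For any
admissible $f\colon a\to b$ we therefore have
\[
\sigma_{f,\beta_b}\circ\beta(e_f)
=(e_{\beta_bf},e_{\beta_b})\circ\sigma_{f,\beta_b}=\sigma_{f,\beta_b},
\]
so $e_f=1$ by Lemma~\ref{lem:univ}. Thus $(K,\phi,\eta)$ is a lax algebra.

The two constructions are mutually inverse, because $\phi\delta=\rho$ and
$\phi$ is determined by $\phi\delta$ according to Lemma~\ref{lem:rigid}. A
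monad whose unit is an identity is the identity monad, which accounts for the
normalized structures.

Finally, let $K$ and $K'$ be two systems of fibers for $F$, regarded as
functors to $\C^M$. If $\Phi\colon K\Rightarrow K'$ satisfies $\Phi\beta=1$,
then naturality and \eqref{eq:u} force
\begin{align*}
\Phi_f\circ j_f=j'_f\quad\text{and}\quad u\Phi_f&=1
&&\text{for $f$ with null target,}\\
\sigma'_{f,\beta_b}\circ\beta(\Phi_f)&=(\Phi_{\beta_bf},1)\circ\sigma_{f,\beta_b}
&&\text{for all }f\colon a\to b.
\end{align*}
By (F1), the first line defines a unique natural isomorphism on morphisms
with null target, and it is the identity at each $\beta_a$. By (F2), the
second line extends it uniquely to a natural isomorphism on $\T(\C)$.

A natural isomorphism $\Phi$ of the underlying functors to $\C$, with
$\Phi\beta=1$, is an isomorphism of lax algebra structures when
$\Phi\mu\circ\phi=\phi'\circ(\Phi*\T\Phi)$, where $*$ is horizontal
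composition. By Lemma~\ref{lem:rigid} this holds if and only if it holds at
each $\delta f$. There it reads $\Phi_f\rho_f=\rho'_f\circ M\Phi_f$, that is,
$\Phi_f$ is a morphism of $\C^M$. This proves the last assertion.
\end{proof}

For a single null object the classification is quite concrete.

\begin{corollary}\label{cor:terminal}
Let $\C$ have a terminal object $*$, and let $\beta_a$ be the morphism
$a\to*$. A monad $M$ on $\C$ with $M*=*$ comes from a lax $\oA$-algebra
structure, necessarily unique up to isomorphism, if and only if
\begin{itemize}
\item[(a)] each object $Mb$ admits exactly one morphism $*\to Mb$, and
\item[(b)] each $Mf\colon Ma\to Mb$ has a pullback along this morphism.
\end{itemize}
This pullback is $Kf$, and all lax $\oA$-algebra structures arise in this
way. In particular, a normalized structure exists if and only if $\C$ is
pointed and has kernels.
\end{corollary}

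\begin{proof}
Conditions (a) and (b) say that each $Mf$ has a kernel. They are necessary,
since $\sigma_{f,\beta_b}$ is such a kernel. If they hold, then $*\to Mb$ is
an algebra morphism by (a), so the kernels lift to $\C^M$. Put
$Kf:=\ker Ff$, choosing $K\beta_a=Fa$ and $K1_b=*$. Then (F1) is trivial, and
(F2) follows from Lemma~\ref{lem:paste}.
\end{proof}

\begin{example}
Abelianization gives the category of groups a lax $\oA$-algebra structure
with $Kf=\ker(f^{\rm ab})$. The constant monad $Ma=*$ gives one to every
category with a terminal object. So the existence of a non-normalized
structure implies neither pointedness nor the existence of kernels.
\end{example}

\section{Normalized algebras as opfibrations}\label{sec:normal}

Recall that $u\colon\C\to\Z$ is an \emph{opfibration} if every
$p\colon ua\to z$ in $\Z$ is the image of a cocartesian morphism
$a\to p_!a$. It \emph{lifts isomorphisms} if every invertible such $p$ is the
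image of an isomorphism with source $a$. Opfibrations lift isomorphisms.

\begin{theorem}\label{thm:normal}
An $\Ar$-coalgebra $\C$ carries a normalized lax $\oA$-algebra structure if
and only if the following three conditions hold.
\begin{itemize}
\item[(N1)] Every vertical morphism has a kernel.
\item[(N2)] The functor $u\colon\C\to\Z$ is an opfibration.
\item[(N3)] For each $a\in\C$ and each $p\colon ua\to z$ in $\Z$, the square
\[
\xymatrix{a\ar[r]\ar[d]_{\beta_a}&p_!a\ar[d]^{p_!\beta_a}\\ ua\ar[r]&p_!ua,}
\]
formed by two cocartesian lifts of $p$ and the induced vertical morphism, is
a kernel.
\end{itemize}
If $u$ lifts isomorphisms, then $\C$ carries a normalized lax $\V$-algebra
structure if and only if {\rm(N1)} holds. In both cases the structure is
unique up to a unique isomorphism.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lax} we must decide when the identity of $\C$ has a
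system of fibers. Let $K$ be one. For a vertical $f\colon a\to b$, the square
$\sigma_{f,\beta_b}$ is a kernel of $K\beta(f)=f$, whence (N1). If $\T=\oA$,
then $j_{p\beta_a}$ is a cocartesian lift of $p$, and $\sigma_{\beta_a,p}$ is
the square in (N3). So the conditions are necessary.

Assume now that (N1) holds and that $u$ lifts isomorphisms. Choose
coreflections $\lambda_b\colon vb\to b$, with $\lambda_b=1$ for null $b$. A
vertical $e\colon a\to b$ has a kernel $(\kappa,\lambda_b)\colon r\to e$.
After transporting it along a lift of the isomorphism $ur$, we get a kernel
of the form
\[
(\kappa_e,\lambda_b)\colon\beta_{Le}\longrightarrow e .
\]
For $e=\beta_a$ we choose the identity square, and for $e=1_b$ we choose
$(\lambda_b,\lambda_b)$. By Lemma~\ref{lem:univ}, these choices define a
functor $L\colon\V(\C)\to\C$ with $L\beta=1$ and $L(\delta e)=\beta_{Le}$. It
satisfies (F2) by Lemma~\ref{lem:paste}. It satisfies (F1) because the only
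vertical morphisms with null target are the $\beta_a$. This settles the case
$\T=\V$.

Assume finally (N1)--(N3). Factor each morphism as $f=\bar f\circ i_f$, with
$i_f$ cocartesian and $\bar f$ vertical, taking $i_f=1$ for vertical $f$.
Since $i_f$ is cocartesian, each morphism from $f$ to an object of $\V(\C)$
factors uniquely through $(i_f,1)\colon f\to\bar f$. So $f\mapsto\bar f$ is a
functor $\Ar(\C)\to\V(\C)$. It is the identity on $\V(\C)$ and sends
$\delta f$ to $\delta\bar f$. Hence $Kf:=L\bar f$ is a coalgebra morphism
with $K\beta=1$. If $f$ has null target, then
$\overline{(1,uf)}=\beta(i_f)$. Thus $j_f=i_f$, which proves (F1).

For (F2), take $h\colon a\to b$ and $g\colon b\to c$. The functor
$f\mapsto\bar f$ sends the square of $\Ar(\C)$ on the left to a square of the
form shown on the right:
\[
\xymatrix@C=3.5em{h\ar[r]^{(1_a,g)}\ar[d]_{(h,1)}&gh\ar[d]^{(h,1)}\\
1_b\ar[r]^{(1_b,g)}&g}
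\qquad\qquad
\xymatrix@C=3.5em{\bar h\ar[r]^{(i,g)}\ar[d]_{(\bar h,1)}
&\overline{gh}\ar[d]^{(h',1)}\\ 1_b\ar[r]^{(i_g,g)}&\bar g .}
\]
Here $h'$ is vertical and $\overline{gh}=\bar gh'$. Since
$i\circ i_h=i_{gh}$, the morphism $i$ is a cocartesian lift of $ug$. Stacking
the square $(i,i_g)\colon\bar h\to h'$ on the square (N3) for $b$ gives the
square (N3) for the source of $\bar h$. Therefore $(i,i_g)$ is a pullback.
Moreover $i_g$ is $\Z$-bijective, being by (N3) a pullback of a coreflection.
Lemma~\ref{lem:paste}, applied to $\bar h$, $h'$ and $\bar g$, gives (F2).
\end{proof}

\section{Simplicial characterization of marked kernels}\label{sec:dec}

A \emph{marked category} $(\C,W)$ is a category with a class $W$ of
\emph{marked} morphisms that contains the isomorphisms and is closed under
composition. Let $\N_n(\C,W)$ be the category whose objects are the chains
$[f_1,\dots,f_n]$ of composable marked morphisms, with $f_1$ applied first,
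and whose morphisms are all commutative ladders. These categories form a
simplicial object in $\Cat$. When all morphisms are marked, it is the
functorial nerve $\N_\bullet(\C)$ of \cite{MT}.

By a \emph{supercoherent structure} we mean an arbitrary pseudofunctor
$X\colon\Delta^{\rm op}\to\Cat$, cf.\ \cite{Jardine}. Its d\'ecalage has
$\dec(X)_n=X_{n+1}$, with the top faces and degeneracies omitted.
Equivalences are understood to be pseudonatural.

In this section an object $z$ is \emph{null} if $\C(-,z)$ sends marked
morphisms to bijections. A marked morphism with null target is then a
reflection, and a marked morphism between null objects is invertible.

\begin{definition}\label{def:marked}
A marked category \emph{has kernels} if
\begin{itemize}
\item[(K1)] each object admits a marked morphism to a null object,
\item[(K2)] each marked morphism has a kernel, and
\item[(K3)] for composable marked $h$ and $g$, the morphism
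$\ker(h,1)\colon\ker(gh)\to\ker g$ is marked.
\end{itemize}
\end{definition}

Under (K1), all reflections are marked and Section~\ref{sec:ker} applies. The
second main result is the following.

\begin{theorem}\label{thm:dec}
For an arbitrary marked category $(\C,W)$ the following are equivalent.
\begin{itemize}
\item[(i)] $(\C,W)$ has kernels.
\item[(ii)] $\N_\bullet(\C,W)$ is equivalent to the d\'ecalage of a strict
simplicial object in $\Cat$.
\item[(iii)] $\N_\bullet(\C,W)$ equals the d\'ecalage of a supercoherent
structure.
\item[(iv)] The categories $X_n:=\N_{n-1}(\C,W)$, $1\le n\le3$, with the
operators of the nerve, can be completed by a category $X_0$ and by the
missing functors $d_i,s_j$ between $X_0,\dots,X_3$, so that the two sides of
each simplicial identity in these degrees are isomorphic functors.
\end{itemize}
\end{theorem}

No compatibility is required of the isomorphisms in (iv). The proof uses a
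standard criterion, together with its dual.

\begin{lemma}\label{lem:idem}
Let $E$ be an endofunctor and $\gamma\colon1\Rightarrow E$ a natural
transformation such that $E\gamma$ and $\gamma E$ are invertible. Then each
morphism $x\colon a\to b$, with $b$ in the essential image of $E$, factors
uniquely through $\gamma_a$.
\end{lemma}

\begin{proof}
The morphism $\gamma_b$ is invertible, and
$x=\gamma_b^{-1}\circ Ex\circ\gamma_a$. If $x=y\gamma_a$, then
$Ey=Ex\circ(E\gamma_a)^{-1}$, and this determines
$y=\gamma_b^{-1}\circ Ey\circ\gamma_{Ea}$.
\end{proof}

We also need a version of Waldhausen's construction \cite{Wald}. Let
$\Wald_n(\C,W)$ be the category of those functors $A$ from the poset
$\{(i,j)\mid0\le i\le j\le n\}$ to $\C$ such that, for all $i\le j\le k$, the
square
\begin{equation}\label{eq:S}
\vcenter{\xymatrix{A_{ij}\ar[r]\ar[d]&A_{ik}\ar[d]\\ A_{jj}\ar[r]&A_{jk}}}
\end{equation}
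is a kernel and its right edge is marked. The morphisms are all natural
transformations. Restriction makes $\Wald_\bullet(\C,W)$ a strict simplicial
object, with $\Wald_0(\C,W)=\Z$. There is a strict simplicial map
\[
R\colon\dec(\Wald(\C,W))_\bullet\longrightarrow\N_\bullet(\C,W),\qquad
R(A):=(A_{0,n+1}\to\dots\to A_{n,n+1})\ \text{ for }A\in\Wald_{n+1}(\C,W).
\]

\begin{proof}[Proof of Theorem~\ref{thm:dec}]
For (i)$\Rightarrow$(ii) we show that $R$ is an equivalence in each degree.
Let $\mathtt{L}$ be the full subcategory of $\N_{n+1}(\C,W)$ on the chains
$a_0\to\dots\to a_{n+1}$ with $a_{n+1}$ null. Forgetting $a_{n+1}$ is an
equivalence $\mathtt{L}\to\N_n(\C,W)$ by (K1). It remains to treat the
functor $\Wald_{n+1}(\C,W)\to\mathtt{L}$, $A\mapsto(A_{i,n+1})_i$.

The rule $A_{ij}:=\ker(a_i\to a_j)$ defines a functor in the opposite
direction, by (K3) and Lemma~\ref{lem:paste}. It is a quasi-inverse. Indeed,
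$\ker(a_i\to a_{n+1})\cong a_i$ naturally, since $a_i\to a_{n+1}$ is a
reflection. On the other hand, the squares \eqref{eq:S} with $k=n+1$ give
isomorphisms $A_{ij}\cong\ker(A_{i,n+1}\to A_{j,n+1})$, natural in $(i,j)$
and in $A$.

For (ii)$\Rightarrow$(iii), transport the simplicial object along adjoint
equivalences with the categories $\N_n(\C,W)$. Pseudonaturality provides
isomorphisms, compatible with composition, between the operators of the new
d\'ecalage and those of the nerve. Transporting once more along these
isomorphisms makes them equal. The implication (iii)$\Rightarrow$(iv) is
immediate.

\begin{center}* * * * *\end{center}

Assume (iv). On $X_2$ the operators $d_1$ and $d_0$ are the source and the
target, $s_0f=[1,f]$ and $s_1f=[f,1]$. On $X_3$ the operators $d_0,d_1,d_2$
send $[h,g]$ to $g$, $gh$, $h$.

\smallskip\noindent\emph{Step 1: null objects.}
Put $u:=s_0d_0\colon X_1\to X_1$. By $d_1s_1\cong1$ and $d_0s_1\cong s_0d_0$,
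the functor $s_1\colon X_1\to X_2$ is isomorphic to a functor $\beta$ given
by a natural family of marked morphisms $\beta_a\colon a\to ua$.

For a marked $f\colon a\to b$, evaluate $d_0d_1\cong d_0d_0$ on the morphism
$(1_a,f)\colon1_a\to f$ of $X_2$. This shows that $d_0\colon X_1\to X_0$, and
hence $u$, inverts $f$. In particular $u\beta$ is invertible. By
$s_1s_0\cong s_0s_0$, the arrow $\beta_{ua}$ is isomorphic to an identity
arrow, so $\beta u$ is invertible.

By Lemma~\ref{lem:idem}, $u$ is a reflector onto its essential image. This
image consists of null objects, since $u$ inverts $W$. It contains each null
$z$, since $\beta_z$ is a marked morphism between null objects. We have
proved (K1). As $d_0s_0\cong1$, we also see that $s_0\colon X_0\to\Z$ is an
equivalence.

\smallskip\noindent\emph{Step 2: the universal property.}
By $d_2s_2\cong1$, the functor $s_2\colon X_2\to X_3$ is isomorphic to one of
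the form $f\mapsto[f,r_f]$. By $d_0s_2\cong s_1d_0$, each $r_f$ is a
reflection. The ladders $(1,1,r_f)\colon[f,1]\to[f,r_f]$ therefore give a
natural transformation $\nu\colon s_1\Rightarrow s_2$ such that
\begin{equation}\label{eq:nu}
\text{$d_2\nu$ is invertible, and $\nu_f$ is invertible when $f$ has null
target.}
\end{equation}
Nothing else about $\nu$ will be used. Put $K:=d_2\colon X_2\to X_1$ and
$E:=\beta K$, and define
\[
\theta_f\colon\ Ef\cong s_1d_2f\cong d_3s_1f
\xrightarrow{\ d_3\nu_f\ }d_3s_2f\cong f .
\]
Then $\theta E$ is invertible, because $Ef$ has null target. Also $E\theta$
is invertible, because $d_2d_3\nu_f$ is isomorphic to $d_2d_2\nu_f$. Since
$K\beta\cong d_2s_1\cong1$, the essential image of $E$ consists of the
reflections. By the dual of Lemma~\ref{lem:idem}, each morphism from a
reflection to $f$ factors uniquely through
\[
\theta_f=(\kappa_f,\lambda_f)\colon\beta_{Kf}\longrightarrow f .
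\]

\smallskip\noindent\emph{Step 3: coreflections.}
The object $K1_b=d_2s_0b\cong s_0d_1b$ is null. The universal property of
$\theta_{1_b}$, tested on the reflections $1_z$, says that $\kappa_{1_b}$ is
a coreflection. So is $\lambda_{1_b}$, because $\beta_{K1_b}$ is invertible.

For a marked $f\colon a\to b$, evaluating $d_0d_2\cong d_1d_0$ on
$\delta f\colon f\to1_b$ shows that $uK(\delta f)$ is invertible. The
naturality of $\theta$ gives $\lambda_f=\lambda_{1_b}\circ uK(\delta f)$, so
$\lambda_f$ is a coreflection. By Lemma~\ref{lem:univ}, $\theta_f$ is a
kernel, and hence so is the isomorphic square $d_3\nu_f$. This proves (K2),
with $K$ as the kernel functor.

\smallskip\noindent\emph{Step 4: induced morphisms.}
By $d_1d_3\cong d_2d_1$ and $d_0d_3\cong d_2d_0$, the functor $d_3$ is
isomorphic to a natural family of marked morphisms
$\tau_{h,g}\colon K(gh)\to Kg$. By $d_3s_0\cong s_0d_2$, each $\tau_{1,g}$ is
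invertible. Naturality along $(h,1,1)\colon[h,g]\to[1,g]$ gives
$\tau_{h,g}=\tau_{1,g}\circ K(h,1)$. So $K(h,1)$ is marked, which is (K3).
\end{proof}

\begin{remark}
The identity $d_1d_2=d_1d_1$ on $X_2$ was not used. The identity
$d_2d_3=d_2d_2$ served only to show that $d_2d_3\nu_f$ is invertible. For
this it suffices to have a natural transformation
$d_2d_3\Rightarrow d_2d_2$ which is invertible at the objects $s_1f$ and
$s_2f$. The proof thus also covers the almost strict structures of
\cite[Definition~19]{MT}, whose constraints are not assumed invertible. In
the opposite direction, we make no claim about the strictness of the top
operators in (iii).
\end{remark}

The supercoherent structure carries no information beyond $(\C,W)$.

\begin{proposition}\label{prop:unique}
Every supercoherent structure $X_\bullet$ with
$\dec(X)_\bullet\simeq\N_\bullet(\C,W)$ is equivalent to
$\Wald_\bullet(\C,W)$.
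\end{proposition}

\begin{proof}
Each pseudofunctor $\Delta^{\rm op}\to\Cat$ is equivalent to a strict one
\cite{Power}, so let $X$ be strict. For an object or a morphism $x$ of $X_n$,
write $x_{i_0\dots i_k}$ for its image under the operator given by
$i_0\le\dots\le i_k$.

Let $e$ be the given equivalence. Replacing $(\C,W)$ by an equivalent marked
category, we may assume that $\C=X_1$ and that $e$ is the identity there.
Conjugate each chain $e(x)$ by the constraints of $e$ at its vertices. Then
\[
e(x)=(x_{0n}\to x_{1n}\to\dots\to x_{n-1,n}),\qquad x\in X_n .
\]
Every constraint of the new $e$ is the identity at each vertex, so $e$ is
strict. For $x\in X_2$ put $\tau(x):=e(x)\colon x_{02}\to x_{12}$. Strictness
gives
\begin{equation}\label{eq:tau}
\tau(x_{001})=1,\qquad\tau(x_{123})\circ\tau(x_{013})=\tau(x_{023}).
\end{equation}
After transport along $e$, Steps 1--3 above apply to $X$. In particular
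$s_0\colon X_0\to\Z$ is an equivalence.

Let $x\in X_n$, $n\ge2$. Since $x_{n-2,n}\to x_{n-1,n}$ is marked, $x_{nn}$
is null and $e$ is fully faithful, there is a unique morphism
\[
\nu(x)\colon x\longrightarrow s_{n-1}d_{n-1}x
\quad\text{with}\quad d_{n-1}\nu(x)=1 .
\]
For the same reasons it is natural in $x$. For $x\in X_2$ put
$\kappa(x):=\nu(x)_{01}\colon x_{01}\to x_{02}$; then $\kappa(x_{011})=1$.

For $x\in X_3$, uniqueness gives $\nu(x)_{i23}=\nu(x_{i23})$ for $i=0,1$.
Thus the edges $01$, $02$, $12$ of $\nu(x)$ are $1$, $\kappa(x_{023})$,
$\kappa(x_{123})$. The naturality of $\kappa$ and $\tau$ along
$\nu(x)_{012}\colon x_{012}\to x_{013}$ now reads
\begin{equation}\label{eq:kappa}
\kappa(x_{023})\circ\kappa(x_{012})=\kappa(x_{013}),\qquad
\kappa(x_{123})\circ\tau(x_{012})=\tau(x_{013})\circ\kappa(x_{023}).
\end{equation}
By \eqref{eq:tau} and \eqref{eq:kappa}, each $x\in X_n$ defines a functor
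$A(x)$ with $A(x)_{ij}:=x_{ij}$, which sends $(i,j)\le(i',j')$ to
$\tau(x_{ii'j'})\circ\kappa(x_{ijj'})$. This construction is functorial in
$x$ and commutes with all simplicial operators.

For $y\in X_2$, the morphisms $\nu(s_1y)\colon s_1y\to s_2y$ satisfy
\eqref{eq:nu}. By Step~3, the square $e(d_3\nu(s_1y))$ is a kernel. This
square is
\[
\big(\kappa(y),\kappa(y_{112})\big)\colon\tau(y_{011})\longrightarrow\tau(y).
\]
For $y=x_{ijk}$ it is the square \eqref{eq:S} of $A(x)$. So $A$ is a
simplicial map $X_\bullet\to\Wald_\bullet(\C,W)$. In degree $0$ it is the
equivalence $s_0$. In positive degrees it is an equivalence because $RA=e$.
\end{proof}

\begin{example}
An abelian category with the epimorphisms marked has kernels. Its Waldhausen
construction is therefore, up to equivalence, the only supercoherent
structure whose d\'ecalage is the nerve of its epimorphisms.
\end{example}

We now mark all morphisms, as in \cite{MT}. If a group $G$ acts on a category
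$\D$, let $G\ltimes\D$ be the category with the objects of $\D$ whose
morphisms $a\to b$ are the pairs $(g,f\colon ga\to b)$.

\begin{corollary}\label{cor:full}
The functorial nerve of an arbitrary category $\C$ is the d\'ecalage of a
supercoherent structure $X_\bullet$ if and only if
$\C\simeq\coprod_iG_i\ltimes\D_i$, where each $\D_i$ is a pointed category
with kernels acted on by a group $G_i$. The category $X_0$ is then equivalent
to the groupoid $\coprod_iG_i$. In particular, there is such an $X_\bullet$
with $X_0$ terminal if and only if $\C$ is pointed and has kernels.
\end{corollary}

\begin{proof}
Condition (K3) is vacuous, and (K1), (K2) can be checked on each connected
component. Let $\D$ be pointed with kernels. In $G\ltimes\D$, the sets of
morphisms $a\to0$ and $0\to b$ are both identified with $G$. Hence $0$ is, up
to isomorphism, the only null object, and all these morphisms are reflections
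and coreflections, respectively. Every morphism is an isomorphism followed by
some $(1,f)$. The kernel square of $f$ in $\D$ remains a pullback in
$G\ltimes\D$, since the two legs of a cone over it carry the same element of
$G$. So (K1) and (K2) hold.

Conversely, let $\C$ be connected and satisfy (K1) and (K2). Choose a null
object $z$. The monoid $G:=\C(z,z)$ is a group, and it acts on $\D:=\C/z$.
Since $\C(-,z)$ inverts all morphisms, each $\C(a,z)$ is a $G$-torsor.
Therefore the evident functor $G\ltimes\D\to\C$ is an equivalence.

The object $1_z$ is terminal in $\D$. Given $r\colon b\to z$, take a
coreflection $\lambda\colon z\to b$. As $r\lambda$ is invertible, $r$ has
exactly one section, namely the coreflection $\lambda(r\lambda)^{-1}$. So
$1_z$ is also initial, and (K2) provides kernels in $\D$. The statements on
$X_0$ follow from $X_0\simeq\Z$.
\end{proof}

\section{Towards non-unary operadic categories}\label{sec:fam}

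For a coalgebra $\C$, let $\N^v_n(\C)\subset\N_n(\C)$ be the full subcategory
on the chains of vertical morphisms. The threefold equivalence of \cite{MT}
has the following general form.

\begin{corollary}\label{cor:three}
For an $\Ar$-coalgebra $\C$ such that $u$ lifts isomorphisms, the following
are equivalent.
\begin{itemize}
\item[(i)] Every vertical morphism has a kernel.
\item[(ii)] $\C$ carries a normalized lax $\V$-algebra structure.
\item[(iii)] $\N^v_\bullet(\C)$ is the d\'ecalage of a supercoherent
structure.
\end{itemize}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:normal} gives (i)$\Leftrightarrow$(ii). Mark the morphisms
inverted by $u$. The null objects of the resulting $(\C,W)$ are those
isomorphic to the null objects of the coalgebra, and (K1) holds. A marked
chain $a_0\to\dots\to a_n$ is isomorphic to a vertical one, as we see by
lifting the isomorphisms $ua_i\to ua_n$. Therefore
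$\N^v_\bullet(\C)\simeq\N_\bullet(\C,W)$, and (K2) is equivalent to (i).

Condition (K3) is automatic, because $\ker(gh)\to\ker g$ commutes with
reflections to the same null object. So (i)$\Leftrightarrow$(iii) follows
from Theorem~\ref{thm:dec} and transport of structure.
\end{proof}

Let $\Op$ be a category with a terminal object $*$. A \emph{point} of $b$ is
a morphism $*\to b$. The \emph{fiber} of $f\colon a\to b$ over a point is the
pullback of $f$ along it.

Let $\Fam(\Op)$ be the category of finite families $(a_i)_{i\in I}$ of
objects of $\Op$. A morphism to $(b_j)_{j\in J}$ consists of a map
$p\colon I\to J$ and morphisms $a_i\to b_{p(i)}$. This is a coalgebra with
$u(a_i)_{i\in I}=(*)_{i\in I}$. Its null objects form the category $\Fin$ of
finite sets, $u$ lifts isomorphisms, and
$\N^v_\bullet(\Fam(\Op))\cong\Fam(\N_\bullet(\Op))$.

\begin{theorem}\label{thm:fam}
For a category $\Op$ with a terminal object the following are equivalent.
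\begin{itemize}
\item[(i)] Each object has finitely many points, and each morphism has a
fiber over every point of its target.
\item[(ii)] $\Fam(\Op)$ carries a normalized lax $\V$-algebra structure.
\item[(iii)] $\Fam(\N_\bullet(\Op))$ is the d\'ecalage of a supercoherent
structure.
\end{itemize}
The coalgebra $\Fam(\Op)$ carries a normalized lax $\oA$-algebra structure if
and only if, in addition, $\Op$ has finite coproducts and, for each finite
family $(a_i)_{i\in I}$, the injections give a bijection of $I$ with the
points of $\coprod_I*$ and exhibit the $a_i$ as the fibers of
$\coprod_Ia_i\to\coprod_I*$.
\end{theorem}

\begin{proof}
A morphism $(*)_{i\in I}\to(b_j)_{j\in J}$ is a map from $I$ to
$P:=\coprod_j\Op(*,b_j)$. So $(b_j)$ has a coreflection exactly when $P$ is
finite, and its source is then $(*)_{x\in P}$. Up to isomorphism, an object
with a reflection to $(*)_{x\in P}$ is a family $(k_x)_{x\in P}$.

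Pullbacks in $\Fam(\Op)$ can be tested on one-member families, since every
family is a coproduct of these. It follows that $(k_x)$ is a kernel of a
vertical morphism $(f_j)$ exactly when $k_x$ is a fiber of $f_j$ over $x$ for
each $x\colon*\to b_j$. Thus (i) is condition (N1) for $\Fam(\Op)$, and
Corollary~\ref{cor:three} applies.

A morphism $(a_i)\to(b_j)$ over $p$ is cocartesian exactly when it exhibits
each $b_j$ as $\coprod_{p(i)=j}a_i$. So (N2) means that finite coproducts
exist. By the above description of kernels, (N3) is the remaining condition,
applied to each of the families $(a_i)_{p(i)=j}$. We conclude by
Theorem~\ref{thm:normal}.
\end{proof}

For a pointed $\Op$ each object has exactly one point, and (i) says that
$\Op$ has kernels. For an $\Op$ with finite hom-sets, (i) is the definition
of an operator category \cite{Barwick}. Condition (iii) is a functorial
counterpart of the equation by which \cite{BKW} describes operadic
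categories. There one uses the ordinary nerve and the free symmetric monoidal
groupoid.

\begin{example}
The conditions (N1)--(N3) are independent. A pointed category without kernels
satisfies (N2) and (N3) only. If $\Op$ is the category of abelian groups,
then $\Fam(\Op)$ satisfies (N1) and (N2) only. If $\Op$ is the category of
finite, possibly empty, linearly ordered sets, then $\Fam(\Op)$ satisfies
(N1) but not (N2), since $*\sqcup*$ does not exist. So this basic operadic
category gives a normalized lax algebra for $\V$, but not for $\oA$.

All three conditions hold if $\Op$ is the category of finite sets or of
finite posets. In these cases $\Fam(\Op)$ has a terminal object but is not
pointed, so it is not of the form described in Corollary~\ref{cor:full}. It
is thus a normalized lax $\oA$-algebra whose full functorial nerve is not a
d\'ecalage.
\end{example}

\noindent{\bf Conclusion.}
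Beyond the pointed case, the three conditions of \cite{MT} are no longer
equivalent as they stand. Theorems~\ref{thm:lax} and~\ref{thm:normal} and
Corollary~\ref{cor:full} say exactly what the algebraic and the simplicial
condition mean. The equivalence is restored by passing to vertical morphisms,
and for categories of families it then describes fibers over points.

\begin{thebibliography}{99}

\bibitem{Barwick} C.~Barwick, \emph{From operator categories to higher
operads}, Geom. Topol. 22 (2018), 1893--1959.

\bibitem{BKW} M.~Batanin, J.~Kock and M.~Weber, \emph{Operadic categories as
(pseudo)-simplicial groupoids}, arXiv:2606.15671.

\bibitem{BM} M.~Batanin and M.~Markl, \emph{Operadic categories and duoidal
Deligne's conjecture}, Adv. Math. 285 (2015), 1630--1687.

\bibitem{BOORS} J.~E.~Bergner, A.~M.~Osorno, V.~Ozornova, M.~Rovelli and
C.~I.~Scheimbauer, \emph{2-Segal objects and the Waldhausen construction},
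arXiv:1809.10924.

\bibitem{CM} A.~Cappelletti and A.~Montoli, \emph{Homological lemmas in a
non-pointed context}, arXiv:2405.11038.

\bibitem{Dyck} T.~Dyckerhoff, \emph{A categorified Dold--Kan correspondence},
arXiv:1710.08356.

\bibitem{GKW} R.~Garner, J.~Kock and M.~Weber, \emph{Operadic categories and
d\'ecalage}, Adv. Math. 377 (2021), 107440.

\bibitem{Jardine} J.~F.~Jardine, \emph{Supercoherence}, J. Pure Appl. Algebra
75 (1991), 103--194.

\bibitem{Lawvere} F.~W.~Lawvere, \emph{Equality in hyperdoctrines and
comprehension schema as an adjoint functor}, Proc. Sympos. Pure Math. 17,
Amer. Math. Soc., 1970, 1--14.

\bibitem{MT} M.~Markl and D.~Trnka, \emph{Kernels, lax algebras, d\'ecalage,
and supercoherence}, arXiv:2601.20322.

\bibitem{MT2} M.~Markl and D.~Trnka, \emph{Lax distributivity and a
characterization of abelian categories}, arXiv:2607.25740.

\bibitem{MT3} M.~Markl and D.~Trnka, \emph{Abelian categories and double
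d\'ecalage}, arXiv:2611.10805.

\bibitem{Power} A.~J.~Power, \emph{A general coherence result}, J. Pure Appl.
Algebra 57 (1989), 165--173.

\bibitem{ST} M.~\v{S}t\v{e}p\'an and D.~Trnka, \emph{Distributive laws for
lax algebras}, arXiv:2612.31507.

\bibitem{Streicher} T.~Streicher, \emph{Fibered categories \`a la Jean
B\'enabou}, arXiv:1801.02927.

\bibitem{Wald} F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, Lecture
Notes in Math. 1126, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
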